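\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Dm}{\mathfrak D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Integrability conditions and two-sided moment estimates\\ for arbitrary space--time random measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
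We determine the predictable functions that are integrable with respect to an arbitrary $L^p$-random measure, for every $p\in[0,\infty)$. The criterion of Chong and Kl\"uppelberg concerns $p=0$ and requires that disjoint regions of space never jump together. We construct characteristics and a canonical decomposition without this assumption. We then bound the Daniell mean from above and below by a moment of one pathwise functional of the characteristics. The estimate holds for all moment functions of moderate growth, and for no others. For $p<2$ we also characterize integrability by means of dominating measures. The results are applied to ambit processes whose noise jumps at many locations at once.
\end{abstract}

\section{Introduction}

Bichteler and Jacod \cite{BJ} carried the semimartingale integral over to space and time. Their integrators are the $L^p$-random measures $M$ on $\R\times E$, where $0\le p<\infty$, and they define
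\begin{equation}\label{int}
\int_{\R\times E}H(t,x)\,M(\mathrm dt,\mathrm dx)
\end{equation}
for predictable functions $H$. Both the existence and the size of \eqref{int} are governed by
\begin{equation}\label{mean}
\Dm_F(H):=\sup\Big\{\E F\Big(\Big|\int S\dd M\Big|\Big): S\text{ simple},\ |S|\le|H|\Big\},
\end{equation}
with $F(x)=x^p$ if $p>0$ and $F(x)=x\wedge1$ if $p=0$. One would like to read this quantity off the local characteristics of $M$.

For deterministic integrands and L\'evy bases, integrability was characterized by Rajput and Rosi\'nski \cite{RR}. Integrators without a space variable are treated in \cite{BGP,JS,KW}. The most general space--time result that we know is Theorem 4.1 of Chong and Kl\"uppelberg \cite{CK}. It deals with $p=0$ and assumes \emph{different times of discontinuity}: disjoint regions of $E$ never jump together. This typically fails once a L\'evy noise is smoothed in space or subordinated in time. Their theorem also presupposes that $H$ becomes integrable after multiplication by a positive process, and it describes the integrands that obey dominated convergence only when $M$ is orthogonal. More recently, decoupling has been used to identify the integrands of L\'evy bases \cite{Rie} and of cylindrical L\'evy processes \cite{BR}. Both papers concern $p=0$ and independent increments.

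We remove all of these restrictions. For every random measure, every predictable $H$ and every $F$ of moderate growth, we prove that
\begin{equation}\label{intro}
C^{-1}\,\E F(N_F(H))\le\Dm_F(H)\le C\,\E F(N_F(H)).
\end{equation}
Here $N_F(H)$ is a functional of Luxemburg type, computed path by path from the characteristics, and $C$ depends only on the growth constant of $F$. Necessary and sufficient integrability conditions follow for all $p\in[0,\infty)$ and for both classes of integrands considered in \cite{CK}. For $p<2$ we give a second criterion, which asks for the finiteness of Lebesgue integrals of $H$ against suitable predictable measures.

There are two difficulties. First, when jumps occur simultaneously, the truncated drift is not additive in space, and a jump need not be a measure on $E$. We show that discarding finitely many jumps restores a $\sigma$-additive drift and a dominating measure. Second, the integrand that is extremal for \eqref{mean} depends on the scale $N_F(H)$, which is known only at the end of time. We construct two predictable integrands that follow the scale as it grows. On each path, one of them captures a fixed part of the final value.

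Section \ref{s2} collects the known results that we use. Section \ref{s3} constructs the characteristics. Section \ref{s4} contains the criteria and compares them with earlier work, and Section \ref{s5} gives examples.

\section{Preliminaries}\label{s2}

We use the setting of \cite[Section 2]{CK}. The basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\in\R},P)$ satisfies the usual conditions, $\mathcal P$ is the predictable $\sigma$-field on $\bar\Omega=\Omega\times\R$, and $(E,\mathcal E)$ is a Lusin space. Functions and kernels are called predictable if they are $\mathcal P$-measurable in $(\omega,t)$, jointly with their other variables. We write $H_t=H(\omega,t,\cdot)$.

Let $\tilde O_k\uparrow\bar\Omega\times E$ be predictable sets. An \emph{$L^p$-random measure} is an $L^p$-valued set function $M$ that is $\sigma$-additive on the predictable subsets of each $\tilde O_k$, is adapted, and commutes with $\mathcal F_t$-measurable indicators on sets lying after time $t$; see \cite[Definition 2.1]{CK}. Simple integrands are linear combinations of indicators of such subsets.

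Put $F_0(x)=x\wedge1$ and $F_p(x)=x^p$ for $p>0$. An index $F_p$ is abbreviated to $p$. The Daniell mean of a predictable $H$ is $\Dm_p(H)^{1/(p\vee1)}$, and the space of integrable functions is
\[
L^{1,p}(M)=\{H\text{ predictable}:\Dm_p(rH)\to0\text{ as }r\to0\}.
\]
The dominated convergence theorem holds in this space, with convergence in Daniell mean \cite[Theorem 2.3]{CK}. By Fatou's lemma, the supremum in \eqref{mean} may therefore be extended to all $S\in L^{1,0}(M)$ with $|S|\le|H|$.

The larger class $L^p(M)$ allows cancellation in space. It consists of the predictable $H$ such that
\begin{equation}\label{reg}
\vartheta H\in L^{1,p}(M)\quad\text{for some predictable process }\vartheta>0
\end{equation}
and $\Dm_p^\circ(rH)\to0$ as $r\to0$. Here $\Dm_p^\circ(H)$ is the supremum of $\E F_p(|\int\theta H\dd M|)$ over predictable processes $\theta:\bar\Omega\to[-1,1]$ with $\theta H\in L^{1,p}(M)$.

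Semimartingales are indexed by $[-\infty,\infty]$, so the results of \cite{JS} apply after a deterministic time change. Unless they are functions of a density process, they start at $0$ and do not jump at $\infty$. We write $X^*=\sup_t|X_t|$. For $H\in L^{1,0}(M)$, the process $(H\cdot M)_t=\int1_{(-\infty,t]}H\dd M$ is such a semimartingale. Dominated convergence $H^n\to H$ gives convergence in the semimartingale topology, and hence $[(H^n-H)\cdot M]_\infty\to0$ in probability.

A function $F$ on $[0,\infty)$ is \emph{moderate with constant $\gamma$} if it is continuous and nondecreasing, vanishes exactly at $0$, and satisfies $F(2x)\le\gamma F(x)$. We put $F(\infty)=\sup F$. Besides the inequalities of Doob, Lenglart and Burkholder--Davis--Gundy, we need three known results.

\begin{lemma}\label{known}
\begin{enumerate}
\item Let $0\le p<2$. Let $T$ be a linear map from the bounded predictable functions on $\bar\Omega\times E$ to $L^p$ that is continuous under bounded pointwise convergence of sequences. Then there are a bounded random variable $\zeta>0$, with $\E\zeta=1$ and $\E\zeta^{-p/(2-p)}<\infty$, and a finite measure $\pi$ on $\mathcal P\otimes\mathcal E$ such that $\E[\zeta(TG)^2]\le\int G^2\dd\pi$ for all $G$.
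\item If $S$ is a submartingale with $S^*\in L^r$, $r\ge1$, then its compensator $B$ satisfies $\|B_\infty\|_r\le C_r\|S^*\|_r$.
\item Let $F$ be moderate and $\delta>0$. If two nonnegative random variables satisfy $P(f>3\lambda,\,g<\delta\lambda)\le(2\gamma^2)^{-1}P(f>\lambda)$ for all $\lambda>0$, then $\E F(f)\le C_{\gamma,\delta}\E F(g)$.
\end{enumerate}
\end{lemma}

Part (1) combines the factorization of $T$ through $L^2$ (\cite{Mau}; see also \cite[Section 4.1]{Bic}) with Grothendieck's domination theorem for Hilbert space valued measures \cite{Ros}. Part (2) is Garsia's inequality \cite{LLP}, and (3) is \cite[Lemma 7.1]{Bur}.

\section{Predictable characteristics of general random measures}\label{s3}

We use the truncation function $\tau(u)=(u\wedge1)\vee(-1)$. For a L\'evy triplet $\xi=(a,c,\kappa)$ on $\R$ we write $a(\xi)=a$. For $r\in\R$, let $r\xi$ be the triplet of the corresponding L\'evy process multiplied by $r$. Thus
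\begin{equation}\label{scale}
a(r\xi)=ra+\int\big(\tau(ru)-r\tau(u)\big)\,\kappa(\mathrm du).
\end{equation}

Let $M$ be an $L^p$-random measure. Fix $V=\sum_k\varepsilon_k1_{\tilde O_k}$, where the $\varepsilon_k>0$ are summable and so small that $V\in L^{1,p}(M)$. Fix also finite algebras $\cU_n$ increasing to an algebra $\cU$ that generates $\mathcal E$, and put $X^U=(V1_U)\cdot M$ for $U\in\cU$.

The jump $\Delta_t=(\Delta X_t^U)_{U\in\cU}$ takes values in the Polish space of finitely additive functions $y:\cU\to\R$. Let $\mu$ be the point measure of the pairs $(t,\Delta_t)$ with $\Delta_t\ne0$, and let $\nu$ be its compensator. As $\cU$ is countable, there is a predictable increasing process $A$, with $A_{-\infty}=0$ and $A_\infty\le1$, with respect to which the characteristics of all $X^U$ are absolutely continuous. As in \cite[II.2.9]{JS}, we have $\nu(\mathrm dt,\mathrm dy)=K_t(\mathrm dy)\dd A_t$ for a predictable kernel $K$.

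``Almost everywhere'' refers to $P(\mathrm d\omega)\dd A_t(\omega)$. If the characteristics of a semimartingale $X$ are absolutely continuous with respect to $A$, their densities form a triplet, denoted by $\xi^X_t$.

A function $g=V_t\sum_i\alpha_i1_{U_i}$, with finitely many $U_i\in\cU$, is called \emph{elementary}. For such $g$ put
\[
J_tg(y)=\sum_i\alpha_iy(U_i),\qquad
c_t(g)=\sum_{i,j}\alpha_i\alpha_j\frac{\mathrm d\langle(X^{U_i})^{\mathrm c},(X^{U_j})^{\mathrm c}\rangle_t}{\mathrm dA_t}.
\]
Outside a single null set, $c_t$ is a nonnegative quadratic form.

\begin{definition}
A \emph{control} of $M$ consists of a predictable weight $w_t(y)\in(0,1]$, a positive predictable kernel $\rho_t(\mathrm dx)$ and a signed predictable kernel $b_t(\mathrm dx)$ with the following properties, where $D=\{w<1\}$.
\begin{enumerate}
\item[(C1)] Almost surely, $\nu(D)<\infty$ and $\int_\R\big(\int V_t\dd|b_t|+\int V_t^2\dd\rho_t\big)\dd A_t<\infty$.
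\item[(C2)] Almost everywhere, $c_t(g)+\int(J_tg)^2w_t\dd K_t\le\int g^2\dd\rho_t$ for all elementary $g$.
\item[(C3)] For each $U\in\cU$, the process $X^U-\int_{-\infty}^\cdot\int_UV_t\dd b_t\dd A_t-(1_D\,y(U))*\mu$ is a local martingale.
\end{enumerate}
A signed kernel means a positive kernel $|b_t|$ multiplied by a predictable sign.
\end{definition}

By Lenglart's inequality, $\mu(D)<\infty$ a.s. So only finitely many jumps fall into $D$.

Given a control, the elementary functions are a.e.\ dense in $\cH_t:=L^2(\rho_t)\cap L^1(|b_t|)$. By (C2), the form $c_t$ and the linear map $J_t$, with values in $L^2(w_tK_t)$, extend continuously to $L^2(\rho_t)$. For $g\in\cH_t$ define
\begin{equation}\label{trip}
\begin{split}
a_t(g)&=\int g\dd b_t+\int\big(\tau(J_tg)-1_{D^c}J_tg\big)\dd K_t,\\
\xi_t(g)&=\big(a_t(g),\ c_t(g),\ K_t\circ(J_tg)^{-1}|_{\R\setminus\{0\}}\big).
\end{split}
\end{equation}
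Then $\xi_t(rg)=r\xi_t(g)$. The functional $a_t$ is continuous on $\cH_t$. Indeed, $K_t(D_t)<\infty$ for the section $D_t$ of $D$, and the increment of $u-\tau(u)$ between $u$ and $u'$ is at most $|u-u'|(|u|+|u'|)$.

If $G$ is predictable and $G_t\in L^2(\rho_t)$, then $c_t(G_t)$ and $JG=J_tG_t(y)$ have predictable versions. To obtain them, project $G_t$ orthogonally onto the elementary functions built from $\cU_n$, and pass to the limit along predictable indices $n_k(\omega,t)$ for which the error is at most $2^{-k}$.

\begin{theorem}\label{char}
Let $M$ be any random measure and $H\in L^{1,0}(M)$.
\begin{enumerate}
\item There is a control such that
\begin{equation}\label{fin}
\int_\R\Big(\int_E|H_t|\dd|b_t|+\int_EH_t^2\dd\rho_t\Big)\dd A_t<\infty\quad\text{a.s.}
\end{equation}
\item For every such control, $\xi_t^{H\cdot M}=\xi_t(H_t)$ a.e.\ and
\begin{equation}\label{dec}
H\cdot M=\int_{-\infty}^\cdot\int_EH_t\dd b_t\dd A_t+L^H+(1_DJH)*\mu .
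\end{equation}
Here $L^H$ is a locally square-integrable martingale with $\langle L^H\rangle_\infty\le\iint H_t^2\dd\rho_t\dd A_t$.
\item Almost everywhere, the maps $\xi_t$ of two controls agree on the intersection of their domains.
\end{enumerate}
\end{theorem}

We call the maps $\xi_t$ the \emph{characteristics} of $M$.

\begin{proof}
Put $W=V+|H|$, and let $\cB_W$ be the space of predictable $G$ with $G/W$ bounded. We use the monotone class theorem in the following form. A subclass of $\cB_W$ equals $\cB_W$ if it contains all finite sums $V\sum_i\theta^i1_{U_i}$ with bounded predictable processes $\theta^i$, and is closed under pointwise convergence dominated by a multiple of $W$.

\emph{Step 1: construction of $w$ and $\rho$.} Apply Lemma \ref{known}(1) to $G\mapsto\int GW\dd M$. We obtain a probability $Q=\zeta P$ and, after dividing by $W^2$, a measure $\pi$ such that
\[
\int W^2\dd\pi<\infty,\qquad \E_Q\Big(\int G\dd M\Big)^2\le\int G^2\dd\pi\quad(G\in\cB_W).
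\]
Sum this inequality over the intervals of a partition of $\R$ and refine the partition. Fatou's lemma gives $\E_Q[G\cdot M]_\infty\le\int G^2\dd\pi$.

Remove from $\bar\Omega$ a predictable null set that carries the part of the marginal of $W^2\pi$ singular to $Q(\mathrm d\omega)\dd A_t$. On the complement, $\pi$ disintegrates as $\frac12\rho_t(\mathrm dx)\,Q(\mathrm d\omega)\dd A_t$, and
\begin{equation}\label{Qfin}
\E_Q\iint W_t^2\dd\rho_t\dd A_t<\infty .
\end{equation}

Let $Z_t=\E[\zeta\mid\mathcal F_t]$; then $\inf_tZ_t>0$ a.s. By \cite[III.3.17]{JS}, the $Q$-compensator of $\mu$ is $v\nu$, where $Z_-v$ is the conditional expectation of $Z$ given the predictable $\sigma$-field, under the measure $P(\mathrm d\omega)\mu(\omega;\mathrm dt,\mathrm dy)$. Since $Q\sim P$, we may take $v>0$.

Apply the bound on the quadratic variation to $G=1_\Gamma V\sum_i\alpha_i1_{U_i}$, with rational $\alpha_i$ and any $\Gamma\in\mathcal P$ avoiding the removed set. It follows that, a.e.,
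\[
c_t(g)+\int(J_tg)^2v_t\dd K_t\le\tfrac12\int g^2\dd\rho_t
\]
for all elementary $g$. Hence (C2) holds with $w=1\wedge2v$.

Let $f$ be a convex $C^2$ function on $(0,\infty)$ with $f(Z)^*\in L^1$, and let $B^f$ be the compensator of the submartingale $f(Z)$. By It\^o's formula, $B^f$ dominates the compensator of $(f(Z)-f(Z_-)-f'(Z_-)\Delta Z)*\mu$. The conditional Jensen inequality then gives
\begin{equation}\label{breg}
\big(f(Z_-v)-f(Z_-)-f'(Z_-)Z_-(v-1)\big)*\nu_\infty\le B^f_\infty .
\end{equation}
For $f(z)=-\sqrt z$ the integrand is $\frac12\sqrt{Z_-}(1-\sqrt v)^2$. As $D=\{v<1/2\}$, we conclude that $\nu(D)<\infty$ a.s.

\emph{Step 2: jumps and continuous part.} In this step and the next, $(w,\rho)$ is any pair satisfying (C2) for which $\nu(D)$ and $\iint W_t^2\dd\rho_t\dd A_t$ are a.s.\ finite. We claim that, for $G\in\cB_W$,
\begin{equation}\label{jump}
\Delta(G\cdot M)_t=J_tG_t(\Delta_t)1_{\{\Delta_t\ne0\}},\qquad
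\langle(G\cdot M)^{\mathrm c}\rangle=\int_{-\infty}^\cdot c_t(G_t)\dd A_t .
\end{equation}
This is clear for $G=V\sum_i\theta^i1_{U_i}$. Suppose that it holds for $G^n$, and that $G^n\to G$ with domination by a multiple of $W$. Then $[(G^n-G)\cdot M]_\infty$ and $\iint(G^n_t-G_t)^2\dd\rho_t\dd A_t$ tend to $0$ in probability. By (C2) and Lenglart's inequality, so does $(w(JG^n-JG)^2)*\mu_\infty$. Since $w>0$, the first identity passes to the limit along a subsequence. So does the second, because the square roots of its two sides are seminorms in $G$. This proves \eqref{jump}.

\emph{Step 3: the drift as a linear map.} By \eqref{jump} and (C2), the quadratic variation of $G\cdot M-(1_DJG)*\mu$ has a compensator bounded by $\iint G_t^2\dd\rho_t\dd A_t$. This semimartingale is therefore locally square integrable. Write its canonical decomposition as $B(G)+L^G$, with $B(G)$ predictable and of finite variation. Then $\langle L^G\rangle_\infty\le\iint G_t^2\dd\rho_t\dd A_t$ by \cite[II.2.29]{JS}.

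The map $B$ is linear, and $B(\theta G)=\theta\cdot B(G)$ for bounded predictable processes $\theta$. Moreover, $G\mapsto B(G)_t$ is continuous in probability under dominated convergence, for each $t\le\infty$. Indeed, this is true of $G\cdot M$, of its finitely many jumps in $D$, and of $L^G$ by Lenglart's inequality.

\emph{Step 4: construction of $b$.} Apply Lemma \ref{known}(1) to $G\mapsto B(GW)_\infty$, and call the resulting probability $Q'$. Then $\beta(\tilde A)=\E_{Q'}B(W1_{\tilde A})_\infty$ is a finite signed measure on $\mathcal P\otimes\mathcal E$, and $\E_{Q'}B(G)_\infty=\int(G/W)\dd\beta$ for $G\in\cB_W$.

If $\Gamma\in\mathcal P$ is null, then $1_\Gamma\cdot X^U=0$ for all $U$. By the monotone class theorem, $B(1_\Gamma G)=0$ for all $G\in\cB_W$, so $|\beta|(\Gamma\times E)=0$. Hence $\beta$ disintegrates as $W_t(x)b_t(\mathrm dx)\,Q'(\mathrm d\omega)\dd A_t$, with $\E_{Q'}\iint W_t\dd|b_t|\dd A_t<\infty$.

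Fix $G\in\cB_W$. The process $R=B(G)-\int_{-\infty}^\cdot\int G_t\dd b_t\dd A_t$ is predictable and of finite variation, and $\E_{Q'}(\theta\cdot R)_\infty=0$ for all bounded predictable $\theta$. Taking for $\theta$ the sign of $\mathrm dR$ gives $R=0$, that is,
\begin{equation}\label{drift}
B(G)=\int_{-\infty}^\cdot\int G_t\dd b_t\dd A_t .
\end{equation}
In particular (C3) holds, and (1) is proved.

\emph{Step 5: conclusion.} Now take any control satisfying \eqref{fin}. By (C3), Step 3 and the monotone class theorem, \eqref{drift} holds on $\cB_W$. This gives \eqref{dec}. The second and third characteristics of $H\cdot M$ follow from \eqref{jump}. Removing $\sum(\Delta(H\cdot M)-\tau(\Delta(H\cdot M)))$ from \eqref{dec} leaves
\[
B(H)+L^H+\big(\tau(JH)-1_{D^c}JH\big)*\mu .
\]
The last integrand is bounded by $1_D+1_{D^c}(JH)^2$ and is thus $\nu$-integrable. So the first characteristic has density $a_t(H_t)$, which proves (2).

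By (2), the maps $a_t,c_t,J_t$ of two controls agree a.e.\ on the countably many elementary functions with rational coefficients. These functions are dense in the intersection of the two domains, and (3) follows by continuity.
\end{proof}

\begin{remark}
Passing to an equivalent probability under which $M$ is square integrable is a classical device; see \cite[Section 4.1]{Bic} and the proof of \cite[Theorem 3.5]{CK}. Here \eqref{breg} brings the domination back to $P$ at the price of finitely many jumps. For the decompositions previously available when jumps are simultaneous, which are either non-explicit or limited to $p\ge2$, see the discussion before \cite[Theorem 3.2]{CK}.
\end{remark}

\section{Integrability criteria}\label{s4}

For a moderate $F$, a triplet $\xi=(a,c,\kappa)$ and $\lambda>0$, put
\[
\psi_F(\xi,\lambda)=|a(\lambda^{-1}\xi)|+\frac c{\lambda^2}+\int\chi_\lambda\dd\kappa,\qquad
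\chi_\lambda(u)=\begin{cases}u^2/\lambda^2,&|u|\le\lambda,\\ F(|u|)/F(\lambda),&|u|>\lambda.\end{cases}
\]
For $p\ge0$ put
\[
\phi_p(\xi)=\psi_p(\xi,1)=|a|+c+\int\big(u^21_{\{|u|\le1\}}+|u|^p1_{\{|u|>1\}}\big)\,\kappa(\mathrm du).
\]
For a Borel function $h$ on $E$, let $\cG_t(h)$ be the set of Borel functions $g$ with $|g|\le|h|$ and $g/V_t$ bounded. Define
\begin{align}
\Phi_{p,t}(h)&=\sup_{g\in\cG_t(h)}\phi_p(\xi_t(g)),\label{Phi}\\
N_F(H)&=\inf\Big\{\lambda>0:\int_\R\sup_{g\in\cG_t(H_t)}\psi_F(\xi_t(g),\lambda)\dd A_t\le1\Big\},\label{N}
\end{align}
with $\inf\varnothing=\infty$. These suprema are deterministic problems in the space variable, with $(\omega,t)$ fixed. For $p>0$ the definition reads
\[
N_p(H)=\inf\Big\{\lambda>0:\int_\R\Phi_{p,t}(H_t/\lambda)\dd A_t\le1\Big\}.
\]
If $H$ satisfies \eqref{reg}, then $H_t\in\cH_t$ a.e.\ for a control associated with $\vartheta H$ by Theorem \ref{char}. So $\xi_t(H_t)$ is well defined. We then define $N_F^\circ(H)$ as in \eqref{N}, with the supremum replaced by $\psi_F(\xi_t(H_t),\lambda)$.

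\begin{theorem}\label{main}
Let $p\in[0,\infty)$, let $M$ be any $L^p$-random measure and let $H$ be predictable.
\begin{enumerate}
\item For every moderate $F$ we have $\Dm_F(H)\asymp\E F(N_F(H))$, with constants depending only on $\gamma$.
\item Condition \eqref{reg} is equivalent to
\begin{equation}\label{space}
\lim_{r\to0}\Phi_{p,t}(rH_t)=0\quad\text{a.e.}
\end{equation}
\item If $p>0$, then $H\in L^{1,p}(M)$ if and only if $\E N_p(H)^p<\infty$. If $p=0$, then $H\in L^{1,0}(M)$ if and only if \eqref{space} holds and $\int\Phi_{0,t}(H_t)\dd A_t<\infty$ a.s.
\item Under \eqref{space} we have $\Dm_p^\circ(H)\asymp\E F_p(N_p^\circ(H))$, with constants depending only on $p$. If $p>0$, then $H\in L^p(M)$ if and only if \eqref{space} holds and $\E N_p^\circ(H)^p<\infty$. If $p=0$, then $H\in L^0(M)$ if and only if \eqref{space} holds and, almost surely,
\begin{equation}\label{three}
\int|a_t(H_t)|\dd A_t<\infty,\qquad\int c_t(H_t)\dd A_t<\infty,\qquad\big(1\wedge(JH)^2\big)*\nu_\infty<\infty .
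\end{equation}
\end{enumerate}
\end{theorem}

The proof needs three lemmas. We fix $F$, write $\psi=\psi_F$ and put $q=8\gamma^3$. Semimartingales in these lemmas have characteristics that are absolutely continuous with respect to $A$.

\begin{lemma}\label{sc}
Let $\xi$ be a triplet and $\lambda,\lambda'>0$.
\begin{enumerate}
\item If $|\theta|\le1$ and $\lambda'\ge\lambda$, then $\psi(\theta\xi,\lambda')\le2\psi(\xi,\lambda)$.
\item If $F(\lambda')\ge qF(\lambda)$, then $\lambda'>8\lambda$ and $\psi(\xi,\lambda')\le\frac14\psi(\xi,\lambda)$.
\item If $\lambda\le1$, then $\phi_0(\lambda^{-1}\xi)\le\psi_0(\xi,\lambda)\le2\lambda^{-2}\phi_0(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|r|\le1$ we have $|\tau(ru)-r\tau(u)|\le(1\wedge|ru|)1_{\{|u|>1\}}$. Under the assumptions of (1), formula \eqref{scale} therefore gives
\begin{equation}\label{dr}
|a((\theta/\lambda')\xi)|\le\frac\lambda{\lambda'}|a(\lambda^{-1}\xi)|+\int_{|u|>\lambda}\Big(1\wedge\frac{|u|}{\lambda'}\Big)\kappa(\mathrm du).
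\end{equation}
Together with $\chi_{\lambda'}(\theta u)\le\chi_\lambda(u)$, this proves (1).

In (2) we have $F(\lambda'/8)\ge8F(\lambda)$. Thus $\lambda<\lambda'/8$, and $\chi_\lambda(u)\ge8$ for $|u|>\lambda'/8$. It follows that $1\wedge(|u|/\lambda')\le\chi_\lambda(u)/8$ for $|u|>\lambda$, and that $\chi_{\lambda'}\le\chi_\lambda/8$ everywhere. Now use \eqref{dr}.

For (3), note that $1\wedge(u/\lambda)^2\le\chi_\lambda(u)$. Both $\chi_\lambda(u)$ and $|\tau(u/\lambda)-\tau(u)/\lambda|$ are at most $\lambda^{-2}(1\wedge u^2)$.
\end{proof}

\begin{lemma}\label{one}
Let $m\ge2$ and let $Y$ be a semimartingale with $a(\xi^Y_t)\ge0$ a.e. Then
\[
P\Big(\int\phi_0(\xi_t^Y)\dd A_t\ge\tfrac14\Big)\le C_m\E[1\wedge(Y^*)^m].
\]
\end{lemma}

\begin{proof}
Let $T=\inf\{t:|Y_t|>1/2\}$, and obtain $S$ from the stopped process $Y^T$ by replacing each jump $u$ by $\tau(u)$. Then $S=Y$ before $T$, and $S^*\le3(1\wedge Y^*)$. We have $S=B+L$, where $B=\int_{-\infty}^{\cdot\wedge T}a(\xi^Y_t)\dd A_t$ is increasing and $L$ is a local martingale. So $S$ is a bounded submartingale.

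Lemma \ref{known}(2) bounds $\|B_\infty\|_m$, and hence $\|L^*\|_m$, by $C_m\|S^*\|_m$. Since $[S]^{1/2}\le[L]^{1/2}+B$, the Burkholder--Davis--Gundy inequality gives $\E[S]_\infty^{m/2}\le C_m\E(S^*)^m$. By Lemma \ref{known}(2), the same bound holds for the compensator $B'$ of $[S]$. On $\{T=\infty\}$ the integral in the statement equals $B_\infty+B'_\infty$. We conclude by Markov's inequality and $P(T<\infty)\le2^m\E[1\wedge(Y^*)^m]$.
\end{proof}

The next lemma is the main step. Given semimartingales $X^1,X^2,\dots$, put
\[
\Psi_t(\lambda)=\int_{(-\infty,t]}\sup_i\psi(\xi^{X^i}_s,\lambda)\dd A_s,\qquad N=\inf\{\lambda>0:\Psi_\infty(\lambda)\le1\}.
\]
As the debut of a measurable set, $N$ is a random variable. Let $\cC$ be the set of finite sums $\sum_i\theta^i\cdot X^i$, where the $\theta^i$ are predictable, take values in $\{-1,0,1\}$ and have disjoint supports.

\begin{lemma}\label{switch}
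There is a constant $C$ depending only on $\gamma$ such that
\[
\sup_i\E F((X^i)^*)\le C\,\E F(N),\qquad \E F(N)\le C\sup_{X\in\cC}\E F(|X_\infty|).
\]
\end{lemma}

\begin{proof}
Call $j\in\mathbb Z$ a \emph{level} if $q^j<F(\infty)$. For a level $j$, put
\[
\lambda_j=\max\{x:F(x)=q^j\},\qquad I_j=\{(\omega,t):\Psi_t(\lambda_j)\le1\}.
\]
For other integers put $I_j=\bar\Omega$. These sets are predictable, and their sections are initial intervals of $\R$. For each level $j$, Lemma \ref{sc}(2) gives
\begin{equation}\label{decay}
\lambda_j>8\lambda_{j-1},\qquad\mathrm d\Psi(\lambda_j)\le\tfrac14\dd\Psi(\lambda_{j-1}),\qquad I_{j-1}\subseteq I_j .
\end{equation}
Also $\int_{I_j}\mathrm d\Psi(\lambda_j)\le1$, by monotone convergence.

\emph{Step 1: the first inequality.} Shrinking the family decreases $N$. So we may assume that it consists of a single $X$, and that $\E F(N)<\infty$.

By Lemma \ref{sc}(2), the section of $I_j$ is $\R$ whenever $q^j>qF(N)$. Hence $I_j\setminus I_{j-1}$ has an empty section unless $q^j\le q^2F(N)$. By \eqref{decay}, all the measures $\mathrm d\Psi(\lambda_j)$ vanish on $\bigcap_kI_k$, so $X$ a.s.\ has no jumps there. Therefore
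\[
F((\Delta X)^*)\le q^2F(N)+\sum_j\sum_{t\in I_j\setminus I_{j-1}}F(|\Delta X_t|)1_{\{F(|\Delta X_t|)>q^j\}}.
\]
The compensator of the $j$th inner sum is at most $q^j1_{\{q^j\le q^2F(N)\}}$. Thus
\begin{equation}\label{big}
\E F((\Delta X)^*)\le3q^2\,\E F(N).
\end{equation}

Next let $\delta=1/(3\gamma)$ and $\lambda>0$, and put
\[
T=\inf\{t:|X_t|>\lambda\},\qquad I=\{\Psi(\delta\lambda)\le2\},\qquad Y=(\delta\lambda)^{-1}1_{I\cap(T,\infty)}\cdot X .
\]
Write $Y=B+L+\sum(\Delta Y-\tau(\Delta Y))$, where $B$ is the first characteristic. The variation of $B$ and $\langle L\rangle_\infty$ are both at most $2\cdot1_{\{T<\infty\}}$.

Suppose that $X^*>3\lambda$ and $N\vee(\Delta X)^*<\delta\lambda$. Then the section of $I$ is $\R$ by Lemma \ref{sc}(1), and $|X_T|\le(1+\delta)\lambda$. Hence $Y=B+L$ and $Y^*>(2-\delta)/\delta$, so that $L^*>1/\delta$. Doob's inequality gives
\[
P\big(X^*>3\lambda,\ N\vee(\Delta X)^*<\delta\lambda\big)\le2\delta^2P(X^*>\lambda).
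\]
The first inequality follows from Lemma \ref{known}(3) and \eqref{big}.

\emph{Step 2: two predictable strategies.} We have $F(N)\le q\Theta$, where $\Theta$ is the supremum of $q^j$ over the levels with $\Psi_\infty(\lambda_j)>1$, and $\sup\varnothing=0$. By monotone convergence it suffices to bound $\E\Theta$ when the family is finite and $j$ is restricted to a finite range of levels $n_0\le j\le n$. Redefine $I_{n+1}=\bar\Omega$.

Let $\Omega_j$ be the event that the section of $I_{j+1}$ is $\R$ and that of $I_j$ is not. Then $\Theta=\sum_jq^j1_{\Omega_j}$. Put $S_j=I_{j+1}\setminus I_{j-1}$. By \eqref{decay},
\begin{equation}\label{mass}
\int_{S_j}\mathrm d\Psi(\lambda_j)=\Psi_\infty(\lambda_j)-\int_{I_{j-1}}\mathrm d\Psi(\lambda_j)>\tfrac34\qquad\text{on }\Omega_j .
\end{equation}
We treat even and odd $j$ separately, and from now on $j$ has a fixed parity. The sections of the $S_j$ are then disjoint intervals, arranged in time in the order of their indices.

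Define $X\in\cC$ as follows. On $S_j$ let $\mathrm dX=\pm\mathrm dX^i$, where $i$ is the first index that maximizes $\psi(\xi_t^{X^i},\lambda_j)$, and the sign makes $a(\lambda_j^{-1}\xi^X_t)$ nonnegative. Elsewhere let $\mathrm dX=0$. These choices are predictable. Put
\[
Y^j=\lambda_j^{-1}1_{S_j}\cdot X,\qquad R^j_t=\sum_{s\le t,\ s\in S_j}F(|\Delta X_s|)1_{\{|\Delta X_s|>\lambda_j\}}.
\]
Let $\tilde R^j$ be the corresponding integral against the compensator of the jump measure of $X$; it may be infinite. By \eqref{mass},
\begin{equation}\label{split}
P(\Omega_j)\le P\Big(\int\phi_0(\xi^{Y^j}_t)\dd A_t\ge\tfrac14\Big)+P\big(\tilde R^j_\infty\ge\tfrac14q^j\big).
\end{equation}

\emph{Step 3: summation over the levels.} Take $m=2+\log_2\gamma$. For $\lambda_j>x>0$ we have $q^j\le\gamma(\lambda_j/x)^{m-2}F(x)$, and for $\lambda_j\le x$ we have $q^j\le F(x)$. Both $\lambda_j$ and $q^j$ grow at least geometrically, so
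\[
\sum_jq^j\big(1\wedge(x/\lambda_j)^m\big)\le(2+2\gamma)F(x).
\]
The sections of $S_j$ are intervals, so $(Y^j)^*\le2X^*/\lambda_j$. By Lemma \ref{one}, the first terms in \eqref{split}, weighted by $q^j$, sum to at most $C\E F(X^*)$.

For the second terms let $T_j$ be the first time at which $|\Delta X|>\lambda_j$. Since $\E\tilde R^j_{T_j}=\E R^j_{T_j}$,
\[
q^jP\big(\tilde R^j_\infty\ge\tfrac14q^j\big)\le q^jP(T_j<\infty)+4\,\E R^j_{T_j}.
\]
Clearly $\sum_jq^j1_{\{T_j<\infty\}}\le2F((\Delta X)^*)$. The variable $R^j_{T_j}$ equals $F(|\Delta X_{T_j}|)$ if $T_j\in S_j$, and vanishes otherwise.

Let $j<j'$ be consecutive indices with this property. Then $T_j<T_{j'}<\infty$, so $|\Delta X_{T_j}|\le\lambda_{j'}$ and $R^j_{T_j}\le q^{j'}1_{\{T_{j'}<\infty\}}$. The last such index contributes at most $F((\Delta X)^*)$. Hence $\sum_jR^j_{T_j}\le3F((\Delta X)^*)\le3\gamma F(X^*)$. Adding the two parities, we obtain
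\[
\E F(N)\le C\sup_{X\in\cC}\E F(X^*).
\]

\emph{Step 4: terminal values.} Let $X\in\cC$ and $\eta>0$. Put $\sigma_0=-\infty$, $\sigma_1=\inf\{t:|X_t|>\eta\}$ and
\[
\sigma_{k+1}=\inf\{t>\sigma_k:|X_t|>2|X_{\sigma_k}|\},\qquad k\ge1 .
\]
Only finitely many of these times are finite. If $X^*>\eta$ and $\sigma_k$ is the last finite one, then $|X_{\sigma_k}-X_{\sigma_{k-1}}|\ge|X_{\sigma_k}|/2\ge X^*/4$.

For independent random signs $\epsilon_k$, the sum $\sum_k\epsilon_k(X_{\sigma_k}-X_{\sigma_{k-1}})$ is at least as large in modulus as its largest term with probability at least $1/2$. For fixed signs it is the terminal value of an element of $\cC$. Thus
\[
\E[F(X^*/4);X^*>\eta]\le2\sup_{X'\in\cC}\E F(|X'_\infty|).
\]
Let $\eta\to0$ to finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Enumerate as $G^1,G^2,\dots$ the functions $(|H|\wedge nV)f$, where $n\in\mathbb N$ and $f$ is a $\cU$-simple function with rational values in $[-1,1]$. For a.e.\ $(\omega,t)$, the $G^i_t$ are dense in $\cG_t(H_t)$ for the norm of $\cH_t$. The map $g\mapsto\psi(\xi_t(g),\lambda)$ is lower semicontinuous on $\cH_t$, by the continuity of $a_t,c_t,J_t$ and Fatou's lemma. Theorem \ref{char}(2) therefore gives, a.e.\ and for all $\lambda$,
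\begin{equation}\label{count}
\sup_{g\in\cG_t(H_t)}\psi(\xi_t(g),\lambda)=\sup_i\psi(\xi_t^{G^i\cdot M},\lambda).
\end{equation}
In particular this supremum is predictable, and $N_F(H)$ is the variable $N$ of the family $X^i=G^i\cdot M$.

Every element of $\cC$ has the form $G\cdot M$ with $G\in L^{1,0}(M)$ and $|G|\le|H|$. The second inequality of Lemma \ref{switch} thus gives $\E F(N_F(H))\le C\Dm_F(H)$. Conversely, a simple $S$ with $|S|\le|H|$ has $S_t\in\cG_t(H_t)$. Adding $S\cdot M$ to the family does not change $N$, and the first inequality of the lemma gives the reverse bound.

(3) For $p>0$ this follows from (1) and homogeneity. Let $p=0$ and $\Sigma(H)=\int\Phi_{0,t}(H_t)\dd A_t$. By Lemma \ref{sc}(2), applied $k$ times, $N_0(H)<q^{-k}$ implies $\Sigma(H)\le4^{-k}$. By Lemma \ref{sc}(3), $\Sigma(H)\le\lambda^2/2$ with $\lambda\le1$ implies $N_0(H)\le\lambda$. So (1) shows that
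\begin{equation}\label{zero}
H\in L^{1,0}(M)\iff\Sigma(rH)\to0\text{ in probability as }r\to0 .
\end{equation}
The function $\Phi_{0,t}(rH_t)$ is monotone in $r>0$. Hence the right-hand side implies \eqref{space}, and it implies $\Sigma(H)<\infty$ a.s.\ by Lemma \ref{sc}(3). The converse follows by dominated convergence.

(2) Assume \eqref{space}. Let $\vartheta_t$ be the largest $2^{-n}$, $n\ge0$, with $\Phi_{p,t}(2^{-n}H_t)\le1$, and put $\vartheta=1$ on the exceptional null set. Since $A_\infty\le1$, we have $\int\Phi_{p,t}(\vartheta_tH_t)\dd A_t\le1$. By (3), $\vartheta H\in L^{1,p}(M)$.

Conversely, let $\vartheta H\in L^{1,p}(M)$. For $p=0$, part (3) gives \eqref{space}. For $p>0$, it shows that, a.e., $\Phi_{p,t}(rH_t)$ is finite for some $r>0$. Then Lemma \ref{sc}(2) gives \eqref{space}.

(4) Take $\vartheta$ as in \eqref{reg}. The variable $N$ of the family $X^i=(1_{\{\vartheta\ge1/i\}}H)\cdot M$ is $N_p^\circ(H)$. Lemma \ref{switch} gives $\E F_p(N_p^\circ(H))\le C\Dm_p^\circ(H)$.

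If $|\theta|\le1$ and $\theta H\in L^{1,p}(M)$, then $(\theta H)\cdot M$ has the triplets $\theta_t\xi_t(H_t)$. By Lemma \ref{sc}(1) and (2), its own variable $N$ satisfies $F_p(N)\le qF_p(N_p^\circ(H))$. Lemma \ref{switch} gives the reverse bound. The criterion for $p>0$ follows.

For $p=0$, the argument for \eqref{zero} shows that $\Dm_0^\circ(rH)\to0$ if and only if $\int\phi_0(r\xi_t(H_t))\dd A_t\to0$ in probability. We have $\phi_0(r\xi)\to0$ for each triplet $\xi$. By Lemma \ref{sc}(1) and (3) and dominated convergence, the condition is equivalent to $\int\phi_0(\xi_t(H_t))\dd A_t<\infty$ a.s. This is \eqref{three}.
\end{proof}

For $p<2$ there is also a criterion without a supremum. Given a control, put
\[
h_t=\Big(\int_EH_t^2\dd\rho_t\Big)^{1/2},\qquad e_{r,t}=\Big(\int_{D_t}w_t^{-r/(2-r)}\dd K_t\Big)^{1-r/2},\quad0<r<2 .
\]

\begin{theorem}\label{dual}
Let $0\le p<2$, let $M$ be any $L^p$-random measure and let $H$ be predictable. Then $H\in L^{1,p}(M)$ if and only if there is a control such that
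\begin{equation}\label{d1}
\int_\R\int_E|H_t|\dd|b_t|\dd A_t\in L^p,\qquad\Big(\int_\R h_t^2\dd A_t\Big)^{1/2}\in L^p,
\end{equation}
and, if $p>0$,
\begin{equation}\label{d2}
\Big(\int_\R h_t^re_{r,t}\dd A_t\Big)^{1/r}\in L^p\qquad\text{for }r\in\{p,\,p\wedge1\}.
\end{equation}
For $p=0$, condition \eqref{d1} is just \eqref{fin}.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $G$ be predictable with $|G|\le|H|$ and $G/V$ bounded. We bound the terminal values of the three terms in \eqref{dec} in $L^p$, uniformly in $G$. The drift is covered by the first condition in \eqref{d1}. The martingale is covered by the second condition and Lenglart's inequality.

For the jumps, first let $p=0$. We have
\[
\big((1_DJG)*\mu_\infty\big)^2\le\big((1_Dw^{-1})*\mu_\infty\big)\big((w(JG)^2)*\mu_\infty\big).
\]
The first factor is a finite sum that does not depend on $G$. The second is bounded in probability, by (C2) and Lenglart's inequality.

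For $p>0$ put $R=1_D|JG|$. H\"older's inequality and (C2) give $\int R^r\dd K_t\le h_t^re_{r,t}$. Moreover,
\[
\E(R*\mu_\infty)^p\le C_p\Big(\E[R^p*\nu_\infty]+1_{\{p>1\}}\E(R*\nu_\infty)^p\Big).
\]
This follows from subadditivity if $p\le1$, and from the Burkholder--Davis--Gundy inequality for $R*(\mu-\nu)$ if $p>1$. So \eqref{d2} gives the required bound.

\emph{Necessity.} For $p=0$ this is Theorem \ref{char}(1). Let $p>0$ and $s=p/(2-p)$. Since $V+|H|\in L^{1,p}(M)$, the control in the proof of Theorem \ref{char} can be built from a density with $\E\zeta^{-s}<\infty$. Doob's inequality for the submartingale $Z^{-s/2}$ gives $(Z^{-s})^*\in L^1$. By \eqref{Qfin}, the variable $R_0=\int Z_{t-}h_t^2\dd A_t$ is $P$-integrable. Hence
\[
\E\Big(\int h_t^2\dd A_t\Big)^{p/2}\le\E\big[R_0^{p/2}(Z^{-p/2})^*\big]\le(\E R_0)^{p/2}\big(\E(Z^{-s})^*\big)^{1-p/2}<\infty .
\]

Let $r\in\{p,p\wedge1\}$ and $\sigma=r/(2-r)\le s$. For $f(z)=z^{-\sigma}$, the integrand in \eqref{breg} is $Z_-^{-\sigma}(v^{-\sigma}-1+\sigma(v-1))$. On $D$, where $w=2v<1$, this is at least a positive constant times $(Z_-w)^{-\sigma}$. By Lemma \ref{known}(2),
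\[
R_1:=\big(1_D(Z_-w)^{-\sigma}\big)*\nu_\infty\in L^{s/\sigma}.
\]
H\"older's inequality gives first $\int h_t^re_{r,t}\dd A_t\le R_0^{r/2}R_1^{1-r/2}$, and then
\[
\E\Big(\int h_t^re_{r,t}\dd A_t\Big)^{p/r}\le(\E R_0)^{p/2}\big(\E R_1^{s/\sigma}\big)^{1-p/2}<\infty .
\]
This proves \eqref{d2}.

Finally, apply \eqref{dec} to $|H|\wedge nV$ multiplied by the sign of $b$. The left-hand side is bounded in $L^p$, uniformly in $n$. So are the martingale and jump terms, by the first part of the proof. Hence $\iint(|H_t|\wedge nV_t)\dd|b_t|\dd A_t$ is bounded in $L^p$. Letting $n\to\infty$ completes the proof of \eqref{d1}.
\end{proof}

We now relate these theorems to earlier results. Suppose that $M$ is orthogonal and has different times of discontinuity in the sense of \cite[Definition 3.1]{CK}. Write $\bar b,\bar K,\bar A,\bar C$ for the characteristics in \cite[Theorem 3.2 and Remark 3.4]{CK}. Put $\bar\xi(t,x)=(\bar b(t,x),0,\bar K(t,x,\cdot))$ and
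\[
\bar\Sigma_p(H)=\int_{\R\times E}\phi_p\big(H(t,x)\bar\xi(t,x)\big)\bar A(\mathrm dt,\mathrm dx)+\int_{\R\times E}H^2\dd\bar C .
\]
Conditions (4.1), (4.3) and (4.4) of \cite{CK} say that $\bar\Sigma_0(H)<\infty$.

\begin{corollary}
Let $M$ be an orthogonal $L^p$-random measure with different times of discontinuity, and let $H$ be predictable. Then $H\in L^{1,0}(M)$ if and only if $\bar\Sigma_0(H)<\infty$ a.s. If $p>0$, then
\[
\Dm_p(H)\asymp\E\big[\inf\{\lambda>0:\bar\Sigma_p(H/\lambda)\le1\}^p\big],
\]
with constants depending only on $p$.
\end{corollary}

\begin{proof}
Let $G$ be predictable with $|G|\le|H|$ and $G/V$ bounded. By \cite[Theorem 3.5]{CK}, the first and third characteristics of $G\cdot M$ are the $\bar A$-integrals of those of $G\bar\xi$, and the second is the $\bar C$-integral of $G^2$. With Lemma \ref{sc}(1), this gives
\[
\int\phi_p(\xi_t(G_t))\dd A_t\le\bar\Sigma_p(G)\le2\bar\Sigma_p(H).
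\]
The first inequality is an equality for $G=\pm H1_{\{|H|\le nV\}}$, where the predictable sign makes $a(G\bar\xi)$ nonnegative. A finite maximum in \eqref{count} is attained by pasting the $G^i$ along predictable sets. Hence, for every $p\ge0$,
\[
\bar\Sigma_p(H)\le\int\Phi_{p,t}(H_t)\dd A_t\le2\bar\Sigma_p(H)\quad\text{a.s.}
\]
Apply this to the rational multiples of $H$. The first claim follows from \eqref{zero}, Lemma \ref{sc} and dominated convergence. The second follows from Theorem \ref{main}(1) and Lemma \ref{sc}(2).
\end{proof}

\begin{remark}[The criterion of \cite{CK}]
Theorem 4.1 of \cite{CK} is stated for $L^0(M)$, and its drift condition has the absolute value inside the integral over $E$. For that class it belongs outside, as in \eqref{three}. Indeed, let $M$ be Lebesgue measure on $\R\times[-1,1]$ and $H(t,x)=\operatorname{sign}x$. Then \eqref{reg} holds and $\Dm_0^\circ(rH)=0$, so $H\in L^0(M)$, although $\iint|H|\dd x\dd t=\infty$. Thus $L^0(M)$ and $L^{1,0}(M)$ can differ for orthogonal $M$. The corollary confirms that the conditions of \cite{CK} describe $L^{1,0}(M)$ in the orthogonal case.

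An $\R^d$-valued random measure is a scalar one on $E\times\{1,\dots,d\}$. Since we allow common jumps, it needs no separate treatment.
\end{remark}

\begin{remark}[Dominating measures \cite{Wal}]
Walsh assumes that a square-integrable martingale measure has a dominating measure. Theorem \ref{dual} shows that a pathwise form of this method reaches every integrand of every random measure. One has to set aside a drift and finitely many jumps, and let the dominating measure depend on the integrand.
\end{remark}

\begin{remark}[Moment inequalities]
Functionals of Luxemburg type are classical for sums of independent variables \cite{Kla} and for deterministic integrands \cite{RR}. Comparison theorems for tangent processes \cite{Hit,Kal,KW,Yar} transfer moment estimates to a single martingale or conditionally symmetric process. Step 1 of the proof of Lemma \ref{switch} follows the good-$\lambda$ method of that literature. The new element is the lower bound for the supremum over integrands in Steps 2 and 3.

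Moderate growth cannot be dispensed with. For Brownian motion on $[0,1]$ and a constant $H=x>0$, we have $N_F(H)=x$ and $\Dm_F(H)\ge cF(2x)$ with an absolute constant $c>0$. So \eqref{intro} forces $F$ to be moderate.
\end{remark}

\section{Ambit processes with simultaneous jumps}\label{s5}

An ambit process has the form
\begin{equation}\label{ambit}
Y(t,x)=\int_{\R\times\R^d}g(t,s;x,z)\,\sigma(s,z)\,M(\mathrm ds,\mathrm dz),
\end{equation}
where $g$ is deterministic and $\sigma$ is predictable. We consider two noises in which disjoint regions jump together. By \eqref{count} and lower semicontinuity, $\Phi_{p,t}(H_t)$ is the essential supremum of $\phi_p(\xi_t^{S\cdot M})$ over simple $S$ with $|S|\le|H|$. So Theorem \ref{main} can be applied without computing a control. Below, all densities are taken with respect to $\mathrm dt$.

\begin{example}[Subordinated white noise]
Let $\mathcal W$ be Gaussian white noise on $(0,\infty)\times\R^d$, and let $T$ be an independent driftless subordinator with L\'evy measure $\ell\ne0$. Put $M((0,t]\times U)=\mathcal W((0,T_t]\times U)$. Conditioning on $T$ shows that $M$ is a random measure in its natural filtration. Each of its jumps is a white noise on $\R^d$.

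For simple $S$, the triplet of $S\cdot M$ is $(0,0,\kappa_t)$, where $\kappa_t$ is the image of $\ell\otimes\mathcal N(0,1)$ under $(u,z)\mapsto\sqrt u\,z\|S_t\|_2$. By Theorem \ref{main}, $H\in L^{1,0}(M)$ if and only if
\[
\|H_t\|_2<\infty\ \text{ a.e.}\qquad\text{and}\qquad\int_0^\infty\!\!\int\big(1\wedge u\|H_t\|_2^2\big)\,\ell(\mathrm du)\dd t<\infty\ \text{ a.s.}
\]
This agrees with the theory of \cite{BR} for $L^2(\R^d)$-valued integrands. If $\ell$ is finite, the second condition is automatic on bounded time intervals. So \eqref{space} cannot be dropped from Theorem \ref{main}(3).

Now let $\ell(\mathrm du)=u^{-1-\alpha/2}\dd u$ with $0<\alpha<2$. The criterion becomes $\int\|H_t\|_2^\alpha\dd t<\infty$ a.s., and
\[
\Dm_p(H)\asymp\E\Big(\int\|H_t\|_2^\alpha\dd t\Big)^{p/\alpha},\qquad0<p<\alpha .
\]
The heat kernel satisfies $\|g(t,s;x,\cdot)\|_2^2=(8\pi(t-s))^{-d/2}$. If $\sigma$ is bounded away from $0$ and $\infty$, the solution \eqref{ambit} of the stochastic heat equation therefore exists exactly when $\alpha d<4$.

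This noise admits no criterion of the form $\int\varphi(t,x,H(t,x))\,m(\mathrm dt,\mathrm dx)<\infty$, with a deterministic measure $m$ and a deterministic $\varphi\ge0$ that vanishes where $H=0$. To see this, take for each $n$ an $n\times n$ array of unit space--time cells, the arrays occupying disjoint time ranges. Put $H=n^{-2/\alpha}$ on the $n$th array. A row consists of $n$ cells with the same time interval, and a column of $n$ cells with the same location.

The restriction of $H$ to one row of each array is integrable, since $\sum n^{\alpha/2-2}<\infty$. Its restriction to one column of each array is not, since $\sum n^{-1}=\infty$. But for the measure $\varphi(\cdot,H)\,m$, the heaviest row of an array weighs at least as much as its lightest column. This is a contradiction.
\end{example}

\begin{example}[Coloured stable noise]
Let $\Lambda$ be a homogeneous symmetric $\alpha$-stable L\'evy basis, $0<\alpha<2$. Let $k\ge0$ satisfy $1_U*k\in L^\alpha(\R^d)$ for bounded Borel sets $U$, and put $\int S\dd M=\int(S_t*k)(z)\,\Lambda(\mathrm dt,\mathrm dz)$. This is a heavy-tailed analogue of the L\'evy coloured noise of \cite{Bal}.

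For $0\le p<\alpha$ we have $\phi_p(\xi^{S\cdot M}_t)=c\|S_t*k\|_\alpha^\alpha$ with a constant $c>0$. Hence $\Phi_{p,t}(h)=c\||h|*k\|_\alpha^\alpha$, and
\[
H\in L^{1,p}(M)\iff\Big(\int\big\||H_t|*k\big\|_\alpha^\alpha\dd t\Big)^{1/\alpha}\in L^p .
\]
The larger class $L^p(M)$ consists of the predictable $H$ for which $|H_t|*k\in L^\alpha(\R^d)$ a.e.\ and $(\int\|H_t*k\|_\alpha^\alpha\dd t)^{1/\alpha}\in L^p$. In both examples the volatility $\sigma$ may depend on the past of the noise.
\end{example}

\end{document}
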